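# Metastability of the zero-range condensate on a ring, down to the onset of condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the symmetric nearest-neighbour zero-range process with stationary weights $n^{-b}$ on a ring of $L$ sites. For $b>20$ and a fixed supercritical density, Armendáriz, Grosskinsky and Loulakis proved that the condensate location converges to a Lévy process. They asked what happens when the excess mass $M$ is subextensive. We identify the limit, from typical initial configurations, for every $b>1$ and throughout the condensed regime.

For $b<3$ their limit persists, on the time scale $M^{b+1}$, in all of this regime. For $b\ge3$ it persists if and only if $M$ lies above an explicit threshold, which is strictly higher than the threshold of condensation. For $b>3$, in terms of $M^2/(\sigma^2L)$, the two thresholds are $(b-3)\log L+b\log\log L$ and $(b-3)\log L+(3b+4)\log\log L$. At the higher threshold the limit acquires uniformly distributed jumps. Between the two thresholds only these jumps survive, on a shorter time scale. Their rate is the capacity of a droplet coupled to a Gaussian field.

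*AMS Subject Classification:* 60K35, 82C22, 60J45.
*Keywords:* metastability, zero-range process, condensation, nucleation.

## 1 Introduction

In a zero-range process a particle leaves a site at a rate that depends only on the occupation of that site. For suitable decreasing rates, the mass in excess of a critical density gathers on one site, the condensate [8, 10, 3]. On a homogeneous lattice all locations are equally likely. The condensate moves between them through rare fluctuations, and the problem of metastability is to find the scaling limit of this motion.

For weights $n^{-b}$ the time scale was predicted by Godrèche and Luck [9]. On a fixed lattice with a diverging number of particles, the limit was obtained by Beltrán and Landim [4] for reversible dynamics and by Landim [13] and Seo [16] without reversibility. The case $b=1$ is treated in [14]. Bovier and Neukirch [6] estimated capacities when the lattice size and the density both diverge.

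The closest earlier result is that of Armendáriz, Grosskinsky and Loulakis [2]. On a ring, with $b>20$ and a fixed supercritical density, they proved convergence to a Lévy process on the unit torus with jump density proportional to $1/(v(1-v))$. A condensate exists at much smaller excess mass: for $b>3$, order $\sqrt{L\log L}$ is enough [1]. In [2, Section 3.2] they ask how far their theorem extends into this range.

We answer this question for all $b>1$. Two mechanisms compete. In the first, a second cluster grows at the expense of the condensate, and this produces the limit of [2]. In the second, the condensate dissolves into the bulk and a new one nucleates at a uniformly chosen site. We compute the sharp contribution of each. For $b\ge3$ the second mechanism takes over while the system is still condensed with probability tending to one. So the theorem of [2] does not extend to the whole condensed regime, and we identify the limit that replaces it.

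Section 2 states the result, and Section 3 reduces it to two bounds on Dirichlet forms. Section 4 treats equilibration and Section 5 the limiting nucleation problem. The two bounds are proved in Section 6, and convergence of paths in Section 7. Section 8 contains estimates on the invariant measure, whose proofs do not use Sections 4–7.

## 2 Notation and main result

### 2.1 Notation

Let $\Lambda=\mathbb Z/L\mathbb Z$, $S(\eta)=\sum_x\eta_x$ and $X_{L,N}=\{\eta\in\mathbb N_0^\Lambda:S(\eta)=N\}$. The process $\eta(t)$ has generator
$$\mathcal LF(\eta)=\frac12\sum_{x\in\Lambda}\sum_{y=x\pm1}g(\eta_x)\big(F(\eta-\delta_x+\delta_y)-F(\eta)\big),$$
with $g(0)=0$, $g(1)=1$ and $g(n)=(n/(n-1))^b$ for $n\ge2$, where $b>1$. Its law is denoted by $\mathbb P_\eta$.

Let $\nu(n)=(n\vee1)^{-b}/z$ be the normalized weights. We write $P,E$ for independent $\nu$-distributed occupation numbers on the set of sites under consideration. The process is reversible for $\mu=P[\,\cdot\mid S=N]$, and we put $Z=P[S=N]$.

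Let $N=N_L$. The *excess mass* is
$$M=N-\rho L,\qquad \rho=\begin{cases}\rho_c=E\eta_0,&b>2,\\ E[\eta_0;\eta_0\le L],&b=2,\\0,&b<2.\end{cases}$$
Set $\sigma^2=\operatorname{Var}\eta_0$ if $b>3$ and $\sigma^2=(\log L)/(2z)$ if $b=3$. For $b\ge3$ define
$$V=\sigma^2L,\quad a_L=\sqrt V,\quad q=\frac{M^2}V,\quad R_L=\frac{M^be^{-q/2}}{L\sqrt{2\pi V}},\quad\lambda_L=q^{b+2}R_L .$$
For $b<3$ put $a_L=L^{1/(b-1)}$ and $R_L=\lambda_L=0$. The *condensed regime* is
$$M/a_L\to+\infty\quad\text{and}\quad R_L\to0.\tag{C}$$
The first condition says that $M$ exceeds the fluctuations of the bulk. The second says that one large site is more likely than a Gaussian deviation of size $M$. For $b>3$, (C) is exactly the condensation condition of [1, Theorem 2.1]. There is no upper bound on $N$.

### 2.2 The nucleation capacity

Let $W$ be standard white noise on $\mathbb R$, with expectation $\mathbf E$. A pair $(m,W)$ with $m>0$ represents a droplet of mass $m$ at the origin, in a Gaussian background.

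Let $\mathcal V$ be the set of compactly supported functions $v$ that are smooth up to the boundary on each half-line. Put $[v]=v(0+)-v(0-)$ and let $v'$ be the derivative away from $0$. Write $\partial_v$ for differentiation along the mass-conserving line $s\mapsto(m+s[v],W+sv')$.

A function $F(m,W)$ has *gradient* $\nabla F$, with values in $L^2(\mathbb R)$, if $\partial_vF=-\langle\nabla F,v\rangle$ weakly for all $v\in\mathcal V$. This means that
$$\int\mathbf E\big[\Theta\langle\nabla F,v\rangle\big]dm=\int\mathbf E\big[F\,(\partial_v\Theta-W(v')\Theta)\big]dm\tag{2.1}$$
for all smooth cylinder functions $\Theta$ that are bounded with their derivatives and have compact support in $m$. For example, $\zeta(\varphi):=m\varphi(0)+W(\varphi)$ has gradient $\varphi'$. Define
$$w(m)=m^{-b}e^m,\qquad\mathcal K(F)=\frac12\int_0^\infty w(m)\,\mathbf E\|\nabla F\|^2\,dm,\qquad\kappa_b=\inf\mathcal K(F).$$
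The infimum is over *admissible* $F$: bounded functions that equal $0$ for all small $m$ and $1$ for all large $m$. Proposition 5.1 shows that $0<\kappa_b<\infty$.

### 2.3 The trace process and main result

Fix $\alpha_L$ with $a_L\ll\alpha_L\ll M$. Call $\eta$ *typical on* $B\subset\Lambda$ if
$$\Big|\sum_{x\in I\cap B}(\eta_x-\rho)\Big|\le\alpha_L\ \text{ for all arcs }I\subseteq\Lambda,\qquad\sum_{x\in B}(1+\eta_x)^2\le\alpha_L^2 .$$
The well $\mathcal E^x$ consists of the $\eta\in X_{L,N}$ that are typical on $\Lambda\setminus\{x\}$. Let $\mathcal E=\bigcup_x\mathcal E^x$ and $\Delta=X_{L,N}\setminus\mathcal E$. On $\mathcal E^x$ set $\psi_L=x/L\in\mathbb T=\mathbb R/\mathbb Z$. The trace process $\eta^{\mathcal E}$ is obtained by deleting the time spent in $\Delta$. Finally let $I_b=\int_0^1s^b(1-s)^bds$.

**Theorem 2.1.** *Let $b>1$. Assume (C), and suppose that $(1+\lambda_L)^{-1}\to p\in[0,1]$. Put*
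$$\theta_L=\frac{M^{b+1}}{1+\lambda_L}.$$
*There are translation invariant sets $\mathcal G_L\subset\mathcal E$ with $\mu[\mathcal G_L]\to1$ such that the following holds for every sequence $\eta(0)\in\mathcal G_L$ with $\psi_L(\eta(0))\to Y_0$.*

1. *For all $T>0$, $\ \mathbb E_{\eta(0)}\int_0^T\mathbf 1_\Delta(\eta(\theta_Lt))\,dt\to0$.*
2. *The process $\psi_L(\eta^{\mathcal E}(\theta_Lt))$ converges weakly, in the Skorohod topology, to the Lévy process on $\mathbb T$ started at $Y_0$ with generator*
$$\mathcal L^{\mathbb T}\phi(u)=\int_0^1\Big(\frac p{2zI_b\,v(1-v)}+(1-p)\kappa_b\Big)\big(\phi(u+v)-\phi(u)\big)dv .$$

In particular the theorem applies to the initial law $\mu^0=\mu[\,\cdot\mid\mathcal E^0]$.

**Corollary 2.2.** *Assume (C) and start from $\mu^0$. Then $\psi_L(\eta^{\mathcal E}(M^{b+1}t))$ converges to the process with $p=1$ if and only if $\lambda_L\to0$.*

For $M>0$ the two conditions are as follows.

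| | condition (C) | (C) and $\lambda_L\to0$ |
|---|---|---|
| $1<b<3$ | $M\gg L^{1/(b-1)}$ | the same |
| $b=3$ | $q-2\log\log L-3\log\log\log L\to\infty$ | $q-2\log\log L-13\log\log\log L\to\infty$ |
| $b>3$ | $q-(b-3)\log L-b\log\log L\to\infty$ | $q-(b-3)\log L-(3b+4)\log\log L\to\infty$ |

At a fixed supercritical density $p=1$, and we obtain the process of [2]. Our constant has an extra factor $1/2$. The random walk capacity displayed in the arXiv version of [2] corresponds to rate $1$, not $1/2$, in each direction.

## 3 Proof of the main result

The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $L$. We use the ramp $\Psi(s)=\min\{(s-1)_+,1\}$ and the quantities
$$\varepsilon=LM^{1-b},\qquad\gamma=\log(1/\varepsilon),\qquad\Sigma(y)=E[(1+\eta_0)^2;\eta_0\le y].$$
Condition (C) implies
$$\varepsilon\to0,\qquad\gamma L\Sigma(M)\lesssim M^2.\tag{3.1}$$
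Indeed, for $b<3$ we have $L\Sigma(M)\asymp\varepsilon M^2$. For $b\ge3$ we have $R_L=\sqrt{q/2\pi}\,e^{\gamma-q/2}$, so eventually $\gamma\le q/2$, and $L\Sigma(M)\asymp V+L\gamma\mathbf 1_{b=3}$. After passing to a subsequence, one of two cases holds.

**Case I:** $\gamma L\Sigma(M)=o(M^2)$. Then $\lambda_L\to0$.

**Case II:** $b\ge3$ and $q\asymp\gamma$. Then $\Sigma(M)\asymp\sigma^2$, with $q\asymp\log L$ if $b>3$ and $q\asymp\log\log L$ if $b=3$. We write $o_*$ for any quantity that is $O(e^{-cq})$, so that $\varepsilon=o_*$ and $q^Co_*=o_*$. We also set
$$h=\frac MV=\frac qM,\qquad\ell=\frac Lq=\frac1{\sigma^2h^2},\qquad\beta=\lfloor M/q^2\rfloor .$$

For $\xi\in X_{L,N-1}$ let $\nabla_xF(\xi)=F(\xi+\delta_{x+1})-F(\xi+\delta_x)$ and $\Gamma F=\frac12\sum_x|\nabla_xF|^2$. The Dirichlet form is
$$\mathcal D(F)=-\mu(\bar F\mathcal LF)=Z^{-1}\sum_{\xi\in X_{L,N-1}}P[\xi]\,\Gamma F(\xi).$$
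We write $\mathcal D(F;\mathcal S)$ when the sum is restricted to $\mathcal S$.

### 3.1 Proof of Theorem 2.1

Fix an integer $k\ne0$. Let $f(x)=e^{2\pi ikx/L}$ and $\Phi=\sum_xf(x)\mathbf 1_{\mathcal E^x}$, and put
$$\omega^\circ=\int_0^1\frac{1-\cos2\pi kv}{2zI_b\,v(1-v)}dv,\qquad\omega=\omega_k=p\,\omega^\circ+(1-p)\kappa_b .$$
Thus $-\omega$ is the $k$th eigenvalue of $\mathcal L^{\mathbb T}$. The next two propositions hold in both cases.

**Proposition 3.1 (Lower bound).** *Suppose that $G=G_L$ satisfies*
$$|G|\le1,\quad\theta_L\mathcal D(G)\le1,\quad G(\eta_{\cdot-x})=f(x)G(\eta),\quad\mu(G\bar\Phi)\to A\in[0,1].\tag{3.2}$$
*Then $\liminf\theta_L\mathcal D(G)\ge A^2\omega$.*

**Proposition 3.2 (Upper bound).** *For each $\iota>0$ there are uniformly bounded functions $F=F_L$ with $F=\Phi$ on $\mathcal E$ and $\limsup\theta_L\mathcal D(F)\le\omega+\iota$.*

Let $\|U\|_1^2=\mu(|U|^2)+\theta_L\mathcal D(U)$ and $G=(1-\theta_L\mathcal L)^{-1}\Phi$. Then $A_L:=\mu(G\bar\Phi)=\|G\|_1^2$, and (3.2) holds along any subsequence on which $A_L\to A$. Since $\mu(|G|^2)\ge A_L^2$, Proposition 3.1 gives $A\ge A^2(1+\omega)$. Hence $\limsup A_L\le(1+\omega)^{-1}$.

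Put $\widehat G=(1+\omega)G$ and take $F$ from Proposition 3.2. By Lemma 8.5, $\mu[\mathcal E]\to1$. Therefore
$$\|F-\widehat G\|_1^2=\|F\|_1^2-2(1+\omega)\operatorname{Re}\mu(F\bar\Phi)+(1+\omega)^2A_L\le\iota+o(1).$$
For reversible chains one has the maximal inequality [12, Appendix 1, Theorem 11.1]
$$\mathbb P_\mu\Big[\sup_{t\le T}|U(\eta(t))|\ge\delta\Big]\le\frac e\delta\sqrt{\mu(|U|^2)+T\mathcal D(U)} .$$
Apply it to $F-\widehat G$ up to time $\theta_LT$, and let $\iota\to0$. Together with stationarity, it shows that the uniformly bounded variables
$$\mathrm{Err}_{k,T}=\int_0^T\mathbf 1_\Delta(\eta(\theta_Lt))dt+\sup_{t\le T}\big(|\widehat G-\Phi|\mathbf 1_{\mathcal E}\big)(\eta(\theta_Lt))$$
satisfy
$$\mathbb E_\mu\mathrm{Err}_{k,T}\to0.\tag{3.3}$$
Every subsequence has a further subsequence in Case I or II, so (3.3) holds along the whole sequence. Section 7 deduces Theorem 2.1 from it. ∎

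*Proof of Corollary 2.2.* Sufficiency is the case $p=1$. Suppose $\lambda_L\to\lambda\in(0,\infty)$ along a subsequence. Then the limit on the scale $M^{b+1}$ has additional uniform jumps at rate $\lambda\kappa_b>0$. If $\lambda_L\to\infty$, convergence on the scale $M^{b+1}$ would force a constant limit on the scale $\theta_L\ll M^{b+1}$. This contradicts the theorem. ∎

### 3.2 Discussion

**Main new ideas.** In Case II the critical droplet has mass of order $1/h$ and exchanges particles with a region of length $\ell$. The mass of that region also fluctuates on the scale $1/h$. The droplet size alone therefore does not describe the transition, and $\kappa_b$ is an infinite-dimensional capacity. We derive it by an integration by parts with a Stein kernel, which also covers the divergent variance at $b=3$.

For the upper bound we locate clusters by the masses of short sliding windows. The resulting test function ignores the Gaussian deviations that, near the threshold, are far more likely than a second condensate.

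**Possible extensions.** Our initial configurations form a set of probability $1-o(1)$, which is not explicit. For $b>20$ and fixed density, the statement in [2] covers every configuration of an explicit well. We do not prove that stronger form in our range. We also have no closed formula for $\kappa_b$.

**Related work.** The trace process formulation, the tubes between wells and the profile $H$ of Section 6 come from [4, 2]. The Efron–Stein inequality is used for equilibration in [2]. The use of the resolvent follows [14] (see also [11]), and deducing its convergence from two bounds on forms is the idea of Mosco convergence [15]. Stein kernels go back to [17]. A transition between the same two mechanisms was found by Chleboun and Grosskinsky [7], on the level of large deviations, in a different model with size-dependent rates.

## 4 Equilibration

In this section $G$ satisfies (3.2), so $\Gamma G$ is translation invariant. We identify $\eta\in X_{L,N}$ with its restriction $\xi$ to $\Lambda'=\Lambda\setminus\{0\}$, and write $n=N-S(\xi)$ for $\eta_0$. For $n\ge1$ let $\partial_xG(\xi)=G(\xi+\delta_x)-G(\xi)$. In this notation $\nabla_xG$ and $\Gamma G$ are evaluated at $\eta-\delta_0$, and
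$$\partial_xG=\sum_{0\le y<x}\nabla_yG,\qquad|\partial_xG|^2\le2x\,\Gamma G\qquad(0<x<L).\tag{4.1}$$

### 4.1 The wells

Put $|\xi|_*=M^{-1}\big(|S(\xi)-\rho L|+(\sum_x(1+\xi_x)^2)^{1/2}\big)$. If $|\xi|_*\le1/4$, the origin is the unique maximum and holds order $M$ particles. The $L$ translates of this event are disjoint, and $Z\asymp LM^{-b}$ by Lemma 8.5. Hence
$$E[\Gamma G;\,|\xi|_*\le1/4]\lesssim\mathcal D(G).\tag{4.2}$$

**Lemma 4.1.** $\mu^0(|G-A|)\to0$.

*Proof.* With $s=(b-1)/2$, Cauchy–Schwarz gives
$$|U(i)-U(0)|^2\lesssim i^s\sum_{j<i}(1+j)^{1-s}|U(j+1)-U(j)|^2$$
for a function of one site. Summing against $\nu$ and using the Efron–Stein inequality, we get
$$\operatorname{Var}_PU\lesssim E\sum_x(1+\xi_x)^2|\partial_xU|^2$$
for functions of $\xi$. Take $U=\chi G$ with $\chi=1-\Psi(10|\xi|_*)$. Since $|\partial_x\chi|\le20/M$, (4.1) and (4.2) give
$$\operatorname{Var}_P(\chi G)\lesssim LM^2\mathcal D(G)+P[|\xi|_*>1/20].$$
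The first term is at most $\varepsilon(1+\lambda_L)$, which tends to $0$ in both cases. The second tends to $0$ by Lemma 8.1. By Lemma 8.5, $P$ and $\mu^0$ are asymptotically equal in total variation. Finally $\mu^0(G)=\mu(G\bar\Phi)/\mu[\mathcal E]\to A$. ∎

### 4.2 Small and large droplets

Here we are in Case II. Let
$$P_n=P[S(\xi)=N-n,\ \max\xi\le\beta],$$
and let $Q_n$ be the corresponding conditional law. For $|\vartheta|\le h$ let $\nu_\vartheta(j)\propto\nu(j)e^{\vartheta j}\mathbf 1_{j\le\beta}$, with mean $\rho_\vartheta$ and product expectation $E_\vartheta$. Lemmas 8.3 and 8.5 give
$$\frac{M^{b+1}L}{\lambda_LZ}\,\nu(n-1)P_n\ \begin{cases}\ \sim(\ell/h)\,w(hn),&hn\text{ in a compact subset of }(0,\infty),\\ \ \gtrsim(\ell/h)(hn)^{-b}e^{hn/4},&1\le n\le3M/2.\end{cases}\tag{4.3}$$

The Stein kernel of $\nu_h$ is $\tau(j)=\nu_h(j)^{-1}\sum_{i>j}(i-\rho_h)\nu_h(i)$. It satisfies $0\le\tau(j)\lesssim(1+j)^2$ and, by summation by parts,
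$$E_h[\tau(\xi_x)\partial_xU]=E_h[(\xi_x-\rho_h)U].\tag{4.4}$$
In particular $E_h\tau$ is the variance of $\nu_h$. From (8.3) and $h\beta\le1$ we obtain, uniformly in $\vartheta$,
$$E_\vartheta\tau=\sigma^2(1+o_*),\qquad E_\vartheta\tau^2=\sigma^4\ell\,o_*.\tag{4.5}$$

**Lemma 4.2.** *If $p<1$, then*
$$\lim_{m\to0}\limsup_L\max_{hn\le m}|Q_n(G)|=0,\qquad\lim_{m\to\infty}\limsup_L\max_{m\le hn\le q}Q_n(|G-A|)=0 .$$

*Proof.* Let $U$ be $G$ or $|G-A|$, and let $n\le3M/2$. We bound the oscillation of $n\mapsto Q_n(U)$.

*Moving one particle.* Let $I=\{1,\dots,r\}$, where $\ell\le r\le L/2$ or $r=L-1$. Put
$$T=\frac1{r\sigma^2}\sum_I\tau(\xi_x),\qquad D=\frac1{r\sigma^2}\sum_I(\xi_x-\rho_h),\qquad X=\frac1{r\sigma^2}\sum_I\tau(\xi_x)\partial_xU .$$
We use Lemma 8.3(b), splitting $I$ in two if $I=\Lambda'$. It gives the following facts.

- By (4.5), $Q_n|T-1|=o_*$.
- All moments of $(r\sigma^2)^{-1}\sum_I(1+\xi_x)^2$ are bounded. Indeed, under $E_\vartheta$ this sum has bounded mean and independent terms in $[0,1]$.
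- $Q_n|D-Q_nD|\lesssim h\sqrt{\ell/r}$, and this quantity is zero if $I=\Lambda'$.

Also $Q_nD=O(h)$ by exchangeability, and $|X|\le T\sqrt{2r\Gamma G}$ by (4.1).

Apply (4.4) to $U\mathbf 1\{\eta_0=n-1\}$ and sum over $I$. Dividing by the same identity for $U=1$ gives
$$\frac{Q_n(TU+X)}{Q_n(T)}=\frac{Q_{n-1}((T+D)U)}{Q_{n-1}(T+D)} .$$
Let $u_I(n)=Q_n(TU)/Q_n(T)=Q_n(U)+o_*$. The right side minus $u_I(n-1)$ equals $Q_{n-1}\big(D(U-u_I(n-1))\big)/Q_{n-1}(T+D)$. Hence
$$|u_I(n)-u_I(n-1)|\lesssim\sqrt r\,Q_n\big(T\sqrt{\Gamma G}\big)+h\sqrt{\ell/r}\,\mathbf 1_{I\ne\Lambda'}+h\,o_*.\tag{4.6}$$

*Sharing the energy among the sites.* Let $\pi(j)=(1+j)^2/V$ for $j\le\beta$ and $\pi(j)=1$ for $j>\beta$. Let $\Pi=1+\sum_{x\in\Lambda}\pi((\eta-\delta_0)_x)$. The moment bound above gives $Q_n(T^2\Pi)\lesssim1$. Insert the factor $(\Pi-1)/\Pi\le1$ in the Dirichlet form. Translation invariance then gives
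$$\mathcal D(G)\ge\frac LZ\sum_{n\ge1}\nu(n-1)\pi(n-1)P_n\,Q_n(\Gamma G/\Pi).$$
Since $p<1$, we have $M^{b+1}\mathcal D(G)\lesssim\lambda_L$. By (4.3),
$$\frac\ell h\sum_{1\le n\le3M/2}(hn)^{-b}e^{hn/4}\pi(n-1)\,Q_n(\Gamma G/\Pi)\lesssim1.\tag{4.7}$$

*Summation.* Fix $B\ge1$. At step $n$ use $r=\lceil B\ell(1+\lfloor hn\rfloor)^4\rceil$, or $r=L-1$ if this exceeds $L/2$. The window changes at most $2q$ times, each time at cost $o_*$. By (4.6), (4.7) and Cauchy–Schwarz, the oscillation of $Q_n(U)$ over an interval $\mathcal N\subset[0,3M/2]$ is
$$\lesssim o_*+B^{-1/2}+\Big(Bh\sum_{1\le n\in\mathcal N}\frac{(1+hn)^4(hn)^be^{-hn/4}}{\pi(n-1)}\Big)^{1/2}.$$
The terms with $n\le\beta+1$ contribute $O(Bh^2V(h\beta)^{b-1})=O(Bq^{2-b})$ to the bracket. The others form a Riemann sum of an integrable function. Letting $B\to\infty$ last, we see that the oscillation vanishes on $\{hn\le m\}$ as $L\to\infty$ and then $m\to0$. It also vanishes on $\{hn\ge m\}$ as $L\to\infty$ and then $m\to\infty$.

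It remains to identify the values. Translation covariance and $k\neq0$ give
$$\sum_{n\le\beta}\nu(n)P_nQ_n(G)=Z\,\mu(G;\max\eta\le\beta)=0,$$
which proves the first claim. Next, $\sum_{|n-M|\le M/2}P_n\to1$. So Lemmas 4.1 and 8.5 provide an $n\in[M/2,3M/2]$ with $Q_n(|G-A|)\to0$, which proves the second. ∎

## 5 Regularization of the nucleation problem

The function $m$ has no gradient in $L^2(\mathbb R)$, so we first construct a substitute. Fix a tolerance $a>0$ and a length $0<r\le a^2$. Let
$$\varphi_j(x)=(1-2^j|x|/r)_+,\qquad\Delta_j=\zeta(\varphi_j-\varphi_{j+1}),\qquad a_j=a2^{-j/4}/20 .$$
Let $\mathsf c$ be smooth with bounded derivatives, with $\mathsf c(s)=s$ on $[-1,1]$, $|\mathsf c|\le2$ and $0\le\mathsf c'\le1$. Define
$$\hat m=m+\sum_{j\ge0}a_j\,\mathsf c(\Delta_j/a_j).$$
Then $|\hat m-m|\le2a/3$. Since $m+\sum_j\Delta_j=\zeta(\varphi_0)$,
$$\nabla\hat m=\varphi_0'-\sum_j\big(1-\mathsf c'(\Delta_j/a_j)\big)(\varphi_j-\varphi_{j+1})'.\tag{5.1}$$
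The $j$th term has norm $\lesssim(2^j/r)^{1/2}$ and vanishes unless $|\Delta_j|>a_j$. The variable $\Delta_j$ is a centred Gaussian of variance $\lesssim r2^{-j}$. Hence
$$\|\varphi_0'\|^2=2/r,\qquad\mathbf E\|\nabla\hat m-\varphi_0'\|^2\lesssim r^{-1}e^{-ca^2/r}.\tag{5.2}$$

Call a function *elementary* if it has the form $\Theta(\hat m,\zeta(\varphi^1),\dots,\zeta(\varphi^d))$, where:

- the $\varphi^i$ are Lipschitz with compact support;
- $\Theta$ is smooth and bounded with its derivatives;
- $\Theta=0$ for $\hat m\le3a$, and $\Theta=1$ for $\hat m\ge m_1$, for some $m_1$.

**Proposition 5.1.**

*(a) $0<\kappa_b<\infty$.*

*(b) Let $F$ be bounded and real, with $\mathbf EF(m,\cdot)\to0$ as $m\to0$ and $\mathbf E|F(m,\cdot)-1|\to0$ as $m\to\infty$, in the sense of essential limits. Then $\mathcal K(F)\ge\kappa_b$.*

*(c) The infimum of $\mathcal K$ over elementary functions is $\kappa_b$.*

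*Proof.* Let $F$ be bounded and real with $\mathcal K(F)<\infty$, and put $\mathsf K(m)=\mathbf E\|\nabla F\|^2$. Let $u(m)=\mathbf E(F-i)^2$, where $i\in\{0,1\}$.

Take $v\in\mathcal V$ with $[v]=1$ and let $v_s=v(\cdot/s)$. By the chain rule and (2.1),
$$u'=-2\mathbf E\big[(F-i)\langle\nabla F,v_s\rangle\big]-\mathbf E\big[(F-i)^2W(v_s')\big].$$
Since $F$ is bounded and $W(v_s')$ is Gaussian,
$$|u'|\lesssim\sqrt{su\mathsf K}+u\sqrt{\log(C/u)/s}.$$
Optimizing over dyadic $s$ gives $|u'|\lesssim u^{3/4}(\mathsf K\log(C/u))^{1/4}$. With $\Xi(u)=(u/\log(C/u))^{1/4}$, it follows that
$$|\Xi(u(m'))-\Xi(u(m))|\lesssim\int_m^{m'}\mathsf K^{1/4}.\tag{5.3}$$

**(a)** Finiteness follows from (5.2). An admissible $F$ may be truncated to $[0,1]$. Then (5.3) and Hölder's inequality give $1\lesssim\int\mathsf K^{1/4}\le(\int w\mathsf K)^{1/4}(\int w^{-1/3})^{3/4}$. The last integral is finite.

**(b)** *Step 1: $F(m,\cdot)\to0$ in $L^2$ as $m\to0$.* By the Cameron–Martin formula, the $m$-derivative of $F(m,W+mv')$ has $L^1$ norm $\lesssim\mathsf K(m)^{1/2}$ for $m\le1$. This is integrable. Shifts act continuously on bounded functions in $L^1$, so $F(m,\cdot)$ has an $L^1$ limit $F_0$.

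Since $\int w\mathsf K<\infty$, we have $\mathsf K\to0$ along a sequence $m\to0$. So $F_0$ has zero derivative in every direction $v'$ with $[v]=0$. These directions are dense in $L^2(\mathbb R)$. Thus $F_0$ is constant, and its mean is $0$.

*Step 2: Hardy inequalities.* Let $u_0=\mathbf EF^2$ and $u_1=\mathbf E(1-F)^2$. By (5.3) and Hölder's inequality,
$$\frac{u_0(m)}{\log(C/u_0(m))}\lesssim m^3\int_0^m\mathsf K,\qquad\frac{u_1(m)}{\log(C/u_1(m))}\lesssim\int_m^\infty e^{(s-m)/2}\mathsf K(s)ds .$$
For $m\le1$, either $u_0\le m^{b+4}$ or the first logarithm is $\lesssim\log(2/m)$. For $m\ge1$, either $u_1\le e^{-2m}$ or the second is $\lesssim m$. Fubini's theorem now gives
$$\int_0^1\frac{m^{-b-4}u_0(m)}{\log(2/m)}dm<\infty,\qquad\int_1^\infty\frac{w(m)u_1(m)}m\,dm<\infty.\tag{5.4}$$

*Step 3: cutoffs.* Fix a large constant $C_1$ and let $J\to\infty$. For $J<i\le2J$ let $\hat m_i$ have tolerance $2^{-i}$ and length $4^{-i}/(C_1J)$. Let $\hat m$ have tolerance $1$ and length $1/(C_1J)$. Put
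$$\chi_0=\frac1J\sum_{J<i\le2J}\Psi(2^{i-1}\hat m_i),\qquad\chi_1=\Psi(\hat m/J).$$
The gradient of the $i$th term is supported on $2^{-i}\le m\le5\cdot2^{-i}$, and these intervals have bounded overlap. For $C_1$ large, the exponential terms in (5.2) contribute $o(1)$ to the following two bounds:
$$\int w\,\mathbf E\big[F^2\|\nabla\chi_0\|^2\big]\lesssim\frac1J\int_{2^{-2J}}^{5\cdot2^{-J}}m^{-b-4}u_0\,dm+o(1),$$
$$\int w\,\mathbf E\big[(1-F)^2\|\nabla\chi_1\|^2\big]\lesssim\frac1J\int_{J-1}^{2J+1}wu_1\,dm+o(1).$$
Both tend to $0$ by (5.4). The function $\chi_0(1-\chi_1)F+\chi_1$ is admissible. Its gradient is $\chi_0(1-\chi_1)\nabla F+F\nabla\chi_0+(1-F)\nabla\chi_1$. Hence $\kappa_b\le\mathcal K(F)$.

**(c)** We first show that smooth cylinder functions of the $\zeta(\varphi)$ are dense for the squared norm $\int_{\mathbb R}\mathbf E(U^2+\|\nabla U\|^2)dm$.

Mollification in $m$ commutes with $\nabla$, so we may assume $\partial_mU\in L^2$. The change of variable $y=\zeta(\varphi_0)$ preserves the measure. Write $U=\widetilde U(y,W)$. The derivative of $\widetilde U$ in $W$, in the direction $v'$, is then $-\langle\tilde\jmath,v\rangle$, where $\tilde\jmath=\nabla U-\varphi_0'\,\partial_y\widetilde U\in L^2$.

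Expand in Wiener chaos. Let $U_n$ be the $n$th kernel of $\widetilde U$, and $\tilde\jmath_n(x,\cdot)$ the $(n-1)$th kernel of $\tilde\jmath(x)$. Then
$$n\int U_n(x,\cdot)v'(x)dx=-\int\tilde\jmath_n(x,\cdot)v(x)dx\qquad(v\in\mathcal V).$$
The values $v(0\pm)$ are arbitrary. So $n\partial_1U_n=\tilde\jmath_n$, and $U_n$ has zero trace at $x=0$. By symmetry $U_n\in H_0^1((\mathbb R\setminus\{0\})^n)$, where tensor products of functions in $C_c^\infty(\mathbb R\setminus\{0\})$ span a dense subspace. For such functions $W(\varphi)=\zeta(\varphi)$. Thus $U$ is a limit of polynomials in the $\zeta(\varphi)$ with coefficients that are $C_c^\infty$ in $y$. Smooth truncation of the polynomials proves the density claim.

Now let $F$ be admissible with finite energy, with $F=0$ for $m\le6a$. Take $\hat m$ with tolerance $a$. Choose a smooth step function $\chi_1$, increasing from $0$ to $1$ and vanishing below $7a$. Then $U=F-\chi_1(\hat m)$ is supported in a compact range of $m\ge6a$. So $F=\chi_1(\hat m)+\chi(\hat m)U$ for some $\chi\in C_c^\infty(3a,\infty)$.

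Replace $U$ by cylinder approximations, which we may take uniformly bounded and convergent almost everywhere. The resulting functions are elementary. Their energies converge to $\mathcal K(F)$, by dominated convergence for the term containing $\nabla\hat m$. ∎

## 6 Capacity estimates

Let $c_x=L/(2x(L-x))$ for $0<x<L$. Cauchy–Schwarz on the two arcs from $0$ to $x$ gives
$$\Gamma F(\xi)\ge c_x|F(\xi+\delta_x)-F(\xi+\delta_0)|^2,\qquad\xi\in X_{L,N-1}.\tag{6.1}$$

### 6.1 Lower bound

We assume (3.2) and keep the notation of Section 4.

**Lemma 6.1 (Transfer).** *Let $p>0$. Let $\mathcal S(s_0)$ be the set of configurations in which exactly two sites hold at least $J=\lfloor s_0M\rfloor$ particles. Then*
$$\liminf_{s_0\to0}\liminf_LM^{b+1}\mathcal D(G;\mathcal S(s_0))\ge A^2\omega^\circ .$$

*Proof.* Let $\mathcal T_x$ be the event that $\xi$ is typical on $\Lambda\setminus\{0,x\}$. For $j\le J$ put $u_x(j)=E[G\mathbf 1_{\mathcal T_x}\mid\xi_x=j]$. By Lemmas 4.1, 8.1 and 8.5, $\sum_{j\le J}\nu(j)u_x(j)\to A$ uniformly in $x$. By Cauchy–Schwarz and (4.1),
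$$\Big(\sum_{j<J}|u_x(j+1)-u_x(j)|\Big)^2\lesssim J^{b-1}L\,E\big[(1+\xi_x)^2\,\Gamma G;\ \mathcal T_x,\ \xi_x<J\big].$$
On the last event, $\sum_y(1+\xi_y)^2\le2J^2$, and $|\xi|_*\le1/4$ if $s_0$ is small. Sum over $x$ and use (4.2) and $M^{b+1}\mathcal D(G)\lesssim1$. This gives
$$\frac1L\sum_{x\ne0}|u_x(J)-A|^2\lesssim s_0^{b+1}+o(1).\tag{6.2}$$

Now fix a typical configuration off $\{0,x\}$. It leaves $n'\sim M$ particles for these two sites. Let $G_j$ be the value of $G$ when $j$ of them are at $x$. By (6.1), its contribution to $Z\mathcal D(G;\mathcal S(s_0))$ is at least
$$c_x\sum_{j=J}^{n'-J-1}\nu(j)\nu(n'-1-j)|G_{j+1}-G_j|^2\ge(1-o(1))\frac{c_x|G_{n'-J}-G_J|^2}{z^2I_bM^{2b+1}}$$
times its probability. By covariance, $E[G_{n'-J};\mathcal T_x]=f(x)u_{-x}(J)$. Apply Jensen's inequality, sum over unordered pairs of sites, and use $Z\sim LM^{-b}/z$:
$$M^{b+1}\mathcal D(G;\mathcal S(s_0))\ge\frac{1-o(1)}{2zI_b}\sum_{x\ne0}c_x|u_x(J)-f(x)u_{-x}(J)|^2 .$$
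Restrict the sum to $\delta L\le x\le(1-\delta)L$, where $c_x\lesssim1/(\delta L)$, and use (6.2). The claim follows on letting $L\to\infty$, then $s_0\to0$, then $\delta\to0$. ∎

**Lemma 6.2 (Evaporation).** *Let $p<1$, and let $\mathcal S'$ be the set of configurations with exactly one site above $\beta$. Then*
$$\liminf\lambda_L^{-1}M^{b+1}\mathcal D(G;\mathcal S')\ge A^2\kappa_b.$$

*Proof.* We are in Case II and may assume $A>0$. Pass to a subsequence that attains the lower limit $\kappa'$, which is finite. Label the sites symmetrically about $0$, and define
$$m=hn,\qquad W_L(\varphi)=h\sum_{x\ne0}\varphi(x/\ell)(\xi_x-\rho_h),\qquad j_L(s)=\frac\ell h\nabla_{\lfloor\ell s\rfloor}G,$$
with $j_L=0$ outside one period. Then $\|j_L\|^2=2\ell h^{-2}\Gamma G$.

Let $\mathbf P_L=h\sqrt{2\pi V}\,\nu_h^{\otimes\Lambda'}$. We use this measure only on compact ranges of $m\in(0,\infty)$. There it equals $(1+o(1))h\sum_nQ_n$, by Lemma 8.3(c). That lemma and Lindeberg's theorem show that $m$ and finitely many $W_L(\varphi)$ converge jointly to Lebesgue measure times white noise, with bounded second moments. By (4.3), on each such range,
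$$\limsup\tfrac12\mathbf P_L(w\|j_L\|^2)\le\kappa' .$$

For a test function $\Theta$ as in (2.1), built from smooth compactly supported $\varphi$, write $\Theta_L=\Theta(m,W_L)$. By a diagonal argument and the Riesz representation theorem, there are $F$ and $j$ such that, along a subsequence,
$$\mathbf P_L(G\Theta_L)\to\int\mathbf E[F\Theta]\,dm,\qquad\mathbf P_L(\Theta_L\langle j_L,v\rangle)\to\int\mathbf E[\Theta\langle j,v\rangle]\,dm .$$
They satisfy $|F|\le1$ and $\frac12\int w\,\mathbf E\|j\|^2\le\kappa'$.

We claim that $j=\nabla F$. Fix $v\in\mathcal V$ and put $t_x=v'(x/\ell)\tau(\xi_x)/(\ell\sigma^2)$. By (4.4) and $\ell\sigma^2h^2=1$,
$$\mathbf P_L\Big(\frac1h\sum_{x\ne0}t_x\,\partial_x(G\Theta_L)\Big)=\mathbf P_L\big(G\Theta_LW_L(v')\big).$$
The right side tends to $\int\mathbf E[F\Theta W(v')]$. On the left, expand $\partial_x(G\Theta_L)$ into three terms. By (4.5), sums of the $t_x$ with bounded coefficients obey an $L^2$ law of large numbers.

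- *The term $\Theta_L\partial_xG$.* Write $\partial_xG$ as a sum over the short arc between $0$ and $x$. Then $h^{-1}\sum t_x\partial_xG=-\langle j_L,\tilde v\rangle$. On the edge $(y,y+1)$, $\tilde v$ equals $-\sum_{x>y}t_x$ if $y\ge0$ and $\sum_{x\le y}t_x$ if $y<0$. Since $\mathbf P_L\|\tilde v-v\|^2\to0$, the limit is $-\int\mathbf E[\Theta\langle j,v\rangle]$.
- *The term $G\partial_x\Theta_L$.* Adding a particle at $x$ changes $m$ by $-h$ and $W_L(\varphi)$ by $h\varphi(x/\ell)$. Since $\int v'=-[v]$, Taylor's formula gives the limit $\int\mathbf E[F\partial_v\Theta]$.
- *The term $\partial_xG\,\partial_x\Theta_L$.* For $|x|\lesssim\ell$ we have $|\partial_xG|\lesssim h\|j_L\|$ and $|\partial_x\Theta_L|\lesssim h$. So this term contributes $O(h)$.

This proves (2.1). By Lemma 4.2 and weak lower semicontinuity of the $L^1$ norm, $\operatorname{Re}F/A$ satisfies the hypotheses of Proposition 5.1(b). Hence $\kappa'\ge A^2\kappa_b$. ∎

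*Proof of Proposition 3.1.* We have $\theta_L/M^{b+1}\to p$ and $\theta_L\lambda_L/M^{b+1}\to1-p$. In Case II the sets $\mathcal S(s_0)$ and $\mathcal S'$ are disjoint for large $L$. So the two lower bounds add. ∎

### 6.2 Upper bound

Let $\mathfrak m=P/(\varepsilon Z)$ on $X_{L,N-1}$. Then
$$M^{b+1}\mathcal D(F)=\mathfrak m(LM^2\,\Gamma F),\qquad\varepsilon Z\sim\varepsilon^2/(zM).$$
A statement about the value of a function "at $\xi$" refers to all the configurations $\xi+\delta_x$ at once.

**Windows.** For a radius $r$ let $I_u=\{u-r,\dots,u+r\}$ and $\mathrm{Av}(\phi)=(2r+1)^{-1}\sum_{u\in\Lambda}\phi(u)$. Let $f_r$ be the constant multiple of $f$ whose average over each $I_x$ is $f(x)$. Thus $f_r=f\,(1+O(r^2/L^2))$. Define the *gates*
$$\chi_u^c(\eta)=\Psi\Big(c^{-1}\sum_{x\in I_u}(\eta_x-\rho)\Big).$$
A jump across a given edge changes at most two gates, each by at most $1/c$.

Suppose $\xi$ is $(y,2r+1)$-regular in the sense of Lemma 8.2, whose constant is $K$. Then the sum in $\chi_u^c$ is within $Ky+1$ of the total occupation of the sites of $I_u$ that exceed $y$.

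**The evaporation function.** In Case I set $F_2=0$. In Case II fix an elementary $\Theta$, with parameters $a$ and $m_1$. Let $J=\lceil6\log_2q\rceil$ and
$$\zeta^u(\varphi)=h\sum_x\varphi\Big(\frac{x-u}\ell\Big)(\eta_x-\rho_h),\qquad\hat m^u=\zeta^u(\varphi_J)+\sum_{j<J}a_j\,\mathsf c\big(\zeta^u(\varphi_j-\varphi_{j+1})/a_j\big).$$
Let $\Theta^u$ be $\Theta$ evaluated at these variables. Using windows of radius $r'=\lfloor L/q^{12}\rfloor$, let $F_2$ be the projection of
$$\mathrm{Av}\big(u\mapsto f_{r'}(u)\,\chi_u^{a/(2h)}\,\Theta^u\big)$$
onto the disc of radius $2$. All lengths involved are at least $Lq^{-C}$, and all masses at least $Mq^{-C}$. So $LM^2\Gamma F_2\le q^C$ everywhere.

Call $\xi$ *simple* if it is $(\beta,L/q^6)$-regular, $\max\xi<0.45M$, and at most one site exceeds $\beta$.

**Lemma 6.3.** *If $\xi$ is simple and $h\xi_x\ge m_1+a$, then $F_2=f(x)$ at $\xi$. Moreover,*
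$$M^{b+1}\mathcal D(F_2;\text{simple})\le\lambda_L(\mathcal K(\Theta)+o(1)).$$

*Proof.* Let $\xi$ be simple with maximum at $x$, and put $m=h\xi_x\le q$. Since $h\beta\to0$, a gate vanishes unless $|u-x|\le r'$. For such $u$ and $j\le J$ we have $\varphi_j((x-u)/\ell)=1-O(q^{-5})$.

The last tent is an average of indicators of arcs shorter than $L/q^6$, and $|\rho_h-\rho|\lesssim M/L$. So regularity gives $\zeta^u(\varphi_J)=m+o(1)$, and hence $|\hat m^u-m|\le a$.

If $m\le3a/2$, these $\Theta^u$ vanish and $F_2=0$. If $m>3a/2$, the gates equal $\mathbf 1\{|u-x|\le r'\}$. In particular $F_2=f(x)$ when $m\ge m_1+a$. In the remaining range, convexity bounds $\Gamma F_2$ by $1+o(1)$ times the average of $\Gamma\Theta^u$ over $|u-x|\le r'$.

By (4.3) it now suffices to show that, if $hn\to m>0$ and $|u|\le r'$, then
$$2\ell h^{-2}Q_n(\Gamma\Theta^u)\to\mathbf E\|\nabla\Theta(m,\cdot)\|^2 .$$
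Finitely many $\zeta^u(\varphi)$ converge in law to the $\zeta(\varphi)$. Their discrete gradients, rescaled as $j_L$ was, are deterministic and converge to $\varphi'$ in $L^2$.

By the mean value theorem, the gradient of $\hat m^u$ is the discrete form of (5.1). Its $j$th term has norm $\lesssim2^{j/2}$. It vanishes unless the contribution of $\Lambda'$ to $\zeta^u(\varphi_j-\varphi_{j+1})$ exceeds $a_j/2$ in modulus. By Lemma 8.3(c), (8.3) and Rosenthal's inequality for eighth moments, this has probability
$$\lesssim a_j^{-8}\big(2^{-4j}+\ell h^8E_h(1+\xi_1)^8\big)=a_j^{-8}(2^{-4j}+o_*)\lesssim2^{-2j}\qquad(j<J).$$
So the terms with $j\ge j_0$ contribute $O(2^{-j_0/2})$ to the gradient in root mean square, uniformly in $L$. Replacing $J$ by $j_0$ also changes $\hat m^u$ with probability only $O(2^{-2j_0})$. Let $L\to\infty$ and then $j_0\to\infty$. ∎

**Construction of the test function.** Fix $s_0\in(0,1/100)$. Take a smooth $H:\mathbb R\to[0,1]$ with $H(s)+H(1-s)=1$ and $H=0$ on $(-\infty,5s_0]$. By taking $s_0$ small and $H'$ proportional to a symmetric cutoff of $s^b(1-s)^b$, we can make
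$$\mathcal J(H)=I_b\int_0^1\frac{H'(s)^2}{s^b(1-s)^b}\,ds$$
arbitrarily close to $1$. Then take $\delta>0$ small, and use windows of radius $r=\lfloor\delta L\rfloor$. Put
$$F_1=\frac{\mathrm{Av}(f_r\chi^{M/20})}{\max\{1,\mathrm{Av}(\chi^{M/20})\}},\qquad\Omega=\min\{1,\mathrm{Av}(\chi^{M/5})\},\qquad F_0=\Omega F_1+(1-\Omega)F_2 .$$
Let $\phi_{uv}:\Lambda\to[0,1]$ equal $1$ at $u$ and $0$ at $v$, and be linear on both arcs between them. Define
$$s_{uv}=\frac1M\sum_x\phi_{uv}(x)(\eta_x-\rho),\qquad F_{uv}=f_r(u)H(s_{uv})+f_r(v)H(1-s_{uv}).$$
Then $F_{uv}=F_{vu}$ and $\Gamma s_{uv}=c_{v-u}/M^2$. The test function is
$$F=F_0+\frac1{2(2r+1)^2}\sum_{\operatorname{dist}(u,v)>\sqrt\delta L}\chi_u^{s_0M}\chi_v^{s_0M}\,(F_{uv}-F_0).\tag{6.3}$$

*Proof of Proposition 3.2.* The function $F$ is bounded uniformly in $L$. Everywhere, $LM^2\Gamma F$ is at most $C_\delta$ in Case I and at most $q^C$ in Case II.

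Let $y=s_0M/(20K)$, and call $\xi$ *regular* if it is $(y,2r+1)$-regular. By (3.1), Lemma 8.2 applies once $\delta$ is small. So irregular configurations have $\mathfrak m$-measure $O(\varepsilon)$ and contribute $o(1)$. Assume from now on that $\xi$ is regular, with maximum at $x$.

*Configurations with $\xi_x<0.45M$.* In Case I they contribute $o(1)$, by Lemma 8.4. In Case II, by Lemmas 8.2 and 8.4, those that are not simple have $\mathfrak m$-measure $o_*$ and contribute $o(1)$.

At a simple $\xi$, only windows containing $x$ can have nonzero gates, so the sum in (6.3) vanishes. If $\xi_x\le0.15M$, then $\Omega=0$. Otherwise $F_1=f(x)=F_2$. Either way $F=F_2$, and Lemma 6.3 applies.

*Configurations with $\xi_x\ge0.45M$.* Here $\Omega=1$, so $LM^2\Gamma F\le C_\delta$. If no other site exceeds $y$, then $F=f(x)$ at $\xi$. In particular $F=\Phi$ on $\mathcal E$.

Otherwise, by (8.2) and Lemma 8.1, we may discard a set of $\mathfrak m$-measure $o(1)$ and assume that $\xi_{x'}>y$ and $\xi$ is typical off $\{x,x'\}$. For a given unordered pair, the configurations with $sM$ particles at its first site have measure at most
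$$\frac{1+o(1)}{zL^2M}\,s^{-b}(1-s)^{-b},\tag{6.4}$$
where $s$ stays away from $0$ and $1$. Nonzero gates have their centres within distance $r$ of $x$ or $x'$. In the rest of the proof, constants may depend on $s_0$ and $H$ but not on $\delta$.

*Near pairs: $\operatorname{dist}(x,x')\le2\sqrt\delta L$.* The function $F_1$, and all the $f_r(u)$ and $F_{uv}$ with nonzero gates, are within $O(\sqrt\delta)$ of $f(x)$. Changes of gates therefore contribute $O(\sqrt\delta/(rM))$ to the gradient, on $O(r)$ edges. Also $\Gamma F_{uv}\lesssim\sqrt\delta/(LM^2)$, and the total weight in (6.3) is at most $2$. Thus $LM^2\Gamma F\lesssim1$. By (6.4), near pairs contribute $O(\sqrt\delta)$.

*Far pairs.* The nonzero terms of (6.3) have one centre near $x$ and the other near $x'$. For $u$ near $x$ and $v$ near $x'$, typicality and summation by parts give $s_{uv}=s+O(\sqrt\delta)+o(1)$, where $s=\xi_x/M$.

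If $\xi_{x'}\le3s_0M$, then $F_0=f(x)$ and $F_{uv}=f_r(u)$. The sum over $u\in I_x$ vanishes, so $F=f(x)$.

If $\xi_{x'}>3s_0M$, the gates in (6.3) are indicators, and $F$ is the average of $F_{uv}$ over $I_x\times I_{x'}$. Let $t=(x'-x)/L\in(0,1)$. Convexity gives
$$LM^2\Gamma F\le H'(s)^2\,\frac{|1-e^{2\pi ikt}|^2}{2t(1-t)}+O(\sqrt\delta)+o(1).$$

Sum this against (6.4) over unordered pairs, and collect all contributions:
$$M^{b+1}\mathcal D(F)\le\mathcal J(H)\,\omega^\circ+O(\sqrt\delta)+o(1)+\lambda_L(\mathcal K(\Theta)+o(1)).$$
The last term is absent in Case I. Divide by $1+\lambda_L$. Choose $\Theta$ by Proposition 5.1(c), then $s_0$ and $H$, and finally $\delta$. ∎

## 7 Tightness and limiting distribution

We deduce Theorem 2.1 from (3.3). Put
$$\epsilon_L(\eta)=\sum_{k\ne0}\sum_{T\in\mathbb N}2^{-|k|-T}\,\mathbb E_\eta[\mathrm{Err}_{k,T}\wedge1],\qquad\mathcal G_L=\{\eta\in\mathcal E:\epsilon_L(\eta)\le\mu(\epsilon_L)^{1/2}\}.$$
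This set is translation invariant. Since $\mu(\epsilon_L)\to0$, Markov's inequality gives $\mu[\mathcal G_L]\to1$. For initial configurations in $\mathcal G_L$, each $\mathrm{Err}_{k,T}$ tends to $0$ in $L^1$. This proves assertion 1.

Since $\theta_L\mathcal L\widehat G=\widehat G-(1+\omega_k)\Phi$, the process
$$\widehat G(\eta(\theta_Lt))+\int_0^t\big((1+\omega_k)\Phi-\widehat G\big)(\eta(\theta_Ls))\,ds$$
is a martingale, bounded on compact time intervals. Stop it at time $T+1$ and evaluate it at the inverse of the time spent in $\mathcal E$. Write $Y_t^L=\psi_L(\eta^{\mathcal E}(\theta_Lt))$ and $e_k(u)=e^{2\pi iku}$. Since $\mathrm{Err}_{k,T+1}\to0$, the process
$$e_k(Y_t^L)+\omega_k\int_0^te_k(Y_s^L)\,ds\tag{7.1}$$
differs from a martingale by an error whose supremum over $[0,T]$ tends to $0$ in $L^1$.

Take $k=1$ and a stopping time $\mathsf t\le T-s$. Multiply the increment of (7.1) over $[\mathsf t,\mathsf t+s]$ by $\overline{e_1(Y^L_{\mathsf t})}$ and take expectations:
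$$\mathbb E\big[1-\cos2\pi(Y^L_{\mathsf t+s}-Y^L_{\mathsf t})\big]\le\omega_1s+o(1),$$
uniformly in $\mathsf t$ and $s$. As $\mathbb T$ is compact, Aldous's criterion [5, Theorem 16.10] gives tightness.

Under any limit point, (7.1) is a martingale for every $k\ne0$. Solving the resulting linear equation gives $\mathbb E[e_k(Y_t-Y_s)\mid\mathcal F_s]=e^{-\omega_k(t-s)}$. This identifies the limit and proves assertion 2. ∎

## 8 Estimates on the invariant measure

From the definition of $\rho$,
$$L\,\big|\rho-E[\eta_0;\eta_0\le y]\big|=o(y)\quad\text{whenever }Ly^{1-b}\to0.\tag{8.1}$$
Next, let $\mathcal B$ be an event concerning the sites other than $x_1,\dots,x_j$. On $\{S=n\}$, the value of $\eta_{x_1}$ is determined by the remaining sites. Hence
$$P[S=n,\ \eta_{x_1},\dots,\eta_{x_j}\ge y,\ \mathcal B]\lesssim y^{-1}y^{j(1-b)}P[\mathcal B].\tag{8.2}$$

**Lemma 8.1.** *Under $P$, the configuration is typical on $B$ with probability $1-o(1)$, uniformly in $B\subset\Lambda$.*

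*Proof.* We have $L\alpha_L^{1-b}\to0$ and $L\Sigma(\alpha_L)=o(\alpha_L^2)$. Truncate at $\alpha_L$. The arc condition then follows from (8.1) and Kolmogorov's maximal inequality. The condition on the squares follows from Markov's inequality. ∎

**Lemma 8.2.** *Call $\eta$ $(y,r)$-regular if $|\sum_{x\in I}(\eta_x\mathbf 1_{\eta_x\le y}-\rho)|\le Ky$ for all arcs with $|I|\le r$. One can choose $K=K(b)\ge1$ so that the following holds. Suppose that, for some fixed $C_0$,*
$$M\gamma^{-C_0}\le y\le M,\qquad L\gamma^{-C_0}\le r\le L,\qquad r\to\infty,\qquad r\gamma\Sigma(M)\le y^2 .$$
*Then $\sup_nP[S=n,\ \eta\text{ is not }(y,r)\text{-regular}]\le\varepsilon^3/M$ for large $L$.*

*Proof.* Cut the ring into at most $4\gamma^{C_0}$ blocks with lengths in $[r/4,r/2]$. Let $X_x=\eta_x\mathbf 1_{\eta_x\le y}$. By (8.1), irregularity forces a partial sum of the $X_x-EX_x$ in some block to exceed $Ky/13$ in modulus.

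For $u=\gamma/(2y)$,
$$\log Ee^{\pm u(X_0-EX_0)}\le u^2\Sigma(M)+e^{uy}P[\eta_0>1/u].$$
After multiplication by $r$, this is at most $\gamma/4+\gamma^C\varepsilon^{1/2}\le\gamma$. By Doob's inequality, the event for one block has probability at most $2\varepsilon^{K/26-1}$.

At least $L/2$ sites lie outside that block. The characteristic function of $\nu$ has modulus at most $\exp(-c|s|^{b-1})$ on $[-\pi,\pi]$. So their sum takes any given value with probability $\lesssim L^{-1/(b-1)}=\varepsilon^{-1/(b-1)}/M$. Sum over the blocks and take $K$ large. ∎

**Lemma 8.3.** *In Case II the following hold, with the notation of Section 4.2, uniformly in $0\le n\le3M/2$.*

*(a) $P_n\sim(2\pi V)^{-1/2}e^{-(M-n)^2/(2V)}$, and the same holds with $\Lambda$ in place of $\Lambda'$.*

*(b) The marginal of $Q_n$ on at most $2L/3$ sites has bounded density with respect to the product of $\nu_\vartheta$, where $\vartheta=(M-n)/V$.*

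*(c) If $hn$ is bounded, then (b) also holds with $\vartheta=h$. In that case the density on $o(L)$ sites tends to $1$ in probability, and $\nu_h^{\otimes\Lambda'}[S=N-n]\sim(2\pi V)^{-1/2}$.*

*(d) On $L-O(1)$ sites, $P[S-\rho L\ge M/20,\ \max\eta\le\beta]=o_*$.*

*Proof.* We have $h\beta\le1$. Summing the power law gives
$$h\,E[(1+\eta_0)^3;\eta_0\le\beta]=\sigma^2o_*,\qquad L\beta^{1-b}=o_*,\qquad L\beta^{2-b}=Mo_*.\tag{8.3}$$
The variance of $\nu_0$ is $\sigma^2(1+o_*)$; for $b=3$ this uses $\log\beta=\frac12\log L+O(\log\log L)$. By (8.3) the same is true for $\nu_\vartheta$, uniformly in $|\vartheta|\le h$. Integrating in $\vartheta$ gives
$$\rho_\vartheta=\rho+\sigma^2\vartheta+\sigma^2h\,o_*,\qquad L\log E\big[e^{\vartheta(\eta_0-\rho)};\eta_0\le\beta\big]=\tfrac12V\vartheta^2+o_*.\tag{8.4}$$
Chernoff's bound with $\vartheta=h/20$ gives (d).

Consider sums of $L'\in[L/4,L]$ independent $\nu_\vartheta$-variables. They satisfy the central limit theorem uniformly, because $\beta=o(\sqrt V)$. Comparing the atom at $0$ with those at $j\le\min\{\beta,1/|s|\}$ bounds the modulus of the characteristic function of $\nu_\vartheta$ by $e^{-c\sigma^2s^2}$ for $|s|\le L^{-1/4}$. The atoms at $0$ and $1$ give the bound $e^{-cs^2}$ on $[-\pi,\pi]$. Fourier inversion now gives, uniformly in $i$,
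$$\sqrt{2\pi L'\sigma^2}\,\nu_\vartheta^{*L'}(i)=\exp\Big(-\frac{(i-L'\rho_\vartheta)^2}{2L'\sigma^2}\Big)+o(1).$$
For $\vartheta=(M-n)/V$, (8.4) shows that $N-n$ is within $o(\sqrt V)$ of the mean of the full sum. Undoing the tilt gives (a). The density in (b) is a ratio of two such local probabilities. If $hn$ is bounded, then $n=o(\sqrt V)$, so the same argument works with $\vartheta=h$ and gives (c). ∎

**Lemma 8.4.** *Let $n\in\{N-1,N\}$. In Case I,*
$$P[S=n,\ \max\eta<0.45M]\lesssim\varepsilon^3/M.$$
*In Case II,*
$$P[S=n,\ \max\eta<0.45M,\ \text{at least two sites exceed }\beta]=o_*\,\varepsilon^2/M .$$

*Proof.* In Case I apply Lemma 8.2 with $y=M/(100K)$ and $r=L$. In a regular configuration the sites above $y$ hold at least $0.98M$ particles, so there are at least three of them. Now use (8.2) with $j=3$.

In Case II, by (8.2), three sites above $\beta$ have probability $\lesssim q^C\varepsilon^3/M$. If there are exactly two, the other sites carry an excess of at least $M/20$. By (8.2) and Lemma 8.3(d), this has probability $q^Co_*\varepsilon^2/M$. ∎

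**Lemma 8.5.** *$Z\sim LM^{-b}/z=\varepsilon/(zM)$ and $\mu[\mathcal E]\to1$. The law of $\eta|_{\Lambda'}$ under $\mu^0$ is within $o(1)$ of $P$ in total variation.*

*Proof.* For typical $\xi$ on $\Lambda'$, we have $\nu(N-S(\xi))\sim M^{-b}/z$ uniformly. With Lemma 8.1 this gives $P[\mathcal E]\sim\varepsilon/(zM)$ and the last assertion.

It remains to show that $P[\Delta]=o(\varepsilon/M)$. Configurations with a site holding at least $0.45M$ particles and an atypical remainder contribute $o(\varepsilon/M)$, by (8.2) and Lemma 8.1.

By Lemma 8.4, we are left with Case II and configurations with $\max\eta<0.45M$ and at most one site above $\beta$. Those with one such site contribute $q^Co_*\varepsilon/M$, by (8.2) and Lemma 8.3(d). By Lemma 8.3(a), those with none contribute $(1+o(1))R_L\varepsilon/M$, and $R_L\to0$ by (C). ∎

## References

[1] I. Armendáriz, S. Grosskinsky, M. Loulakis. Zero-range condensation at criticality. *Stochastic Process. Appl.* 123 (2013). arXiv:0912.1793.

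[2] I. Armendáriz, S. Grosskinsky, M. Loulakis. Metastability in a condensing zero-range process in the thermodynamic limit. *Probab. Theory Related Fields* 169 (2017), 105–175. arXiv:1507.03797.

[3] I. Armendáriz, M. Loulakis. Thermodynamic limit for the invariant measures in supercritical zero range processes. *Probab. Theory Related Fields* 145 (2009).

[4] J. Beltrán, C. Landim. Metastability of reversible condensed zero range processes on a finite set. *Probab. Theory Related Fields* 152 (2012), 781–807.

[5] P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.

[6] A. Bovier, R. Neukirch. A note on metastable behaviour in the zero-range process. In *Singular Phenomena and Scaling in Mathematical Models*, Springer, 2014.

[7] P. Chleboun, S. Grosskinsky. A dynamical transition and metastability in a size-dependent zero-range process. *J. Phys. A* 48 (2015). arXiv:1408.6864.

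[8] M. R. Evans. Phase transitions in one-dimensional nonequilibrium systems. *Braz. J. Phys.* 30 (2000).

[9] C. Godrèche, J.-M. Luck. Dynamics of the condensate in zero-range processes. *J. Phys. A* 38 (2005).

[10] S. Grosskinsky, G. M. Schütz, H. Spohn. Condensation in the zero range process: stationary and dynamical properties. *J. Stat. Phys.* 113 (2003).

[11] S. Kim, S. Lee. Condensation and metastability in the supercritical two-species zero-range process via resolvent and $H^1$-approximation. arXiv:2609.03821.

[12] C. Kipnis, C. Landim. *Scaling Limits of Interacting Particle Systems*. Springer, 1999.

[13] C. Landim. Metastability for a non-reversible dynamics: the evolution of the condensate in totally asymmetric zero range processes. *Comm. Math. Phys.* 330 (2014).

[14] C. Landim, D. Marcondes, I. Seo. A resolvent approach to metastability. *J. Eur. Math. Soc.* 27 (2025), 1563–1618.

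[15] U. Mosco. Composite media and asymptotic Dirichlet forms. *J. Funct. Anal.* 123 (1994).

[16] I. Seo. Condensation of non-reversible zero-range processes. *Comm. Math. Phys.* 366 (2019).

[17] C. Stein. *Approximate Computation of Expectations*. Institute of Mathematical Statistics, 1986.
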